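# Metastability of the Blume–Capel model at zero chemical potential: optimal volume ranges and a parity obstruction

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$. For $\sigma\in\{-1,0,1\}^\Lambda$ put
$$W(\sigma)=\sum_{x\sim y}(\sigma_x-\sigma_y)^2,\qquad H(\sigma)=W(\sigma)-h\sum_x\sigma_x .$$
Throughout, $0<h<1$, $2/h\notin\mathbb Z$, $n=\lfloor 2/h\rfloor$, $\beta\to\infty$, and $L=L(\beta)\ge L_0$ for a large constant $L_0(h)$. A *move* changes one spin and has rate $e^{-\beta[\Delta H]_+}$. We consider two dynamics.

* **(D)** All moves are allowed, including the *direct jumps* $-1\leftrightarrow+1$. This is the dynamics of [LL] and [LLM].
* **(N)** Direct jumps are forbidden, as in [MO].

Set
$$\gamma=2-h,\quad \Gamma=4n+4-h(n^2+n+1),\quad K=\tfrac43(2n+1),\quad \theta=\frac{e^{\beta\Gamma}}{KL^2}.$$
Let $\mathcal M=\{\mathbf{-1},\mathbf 0,\mathbf{+1}\}$ be the constant configurations. Put $\Psi(\mathbf a)=a$ on $\mathcal M$ and $\Psi=\partial$ elsewhere. Write $\tau_A$ for the hitting time of $A$, and
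$$p_\beta=\mathbb P_{\mathbf{-1}}(\tau_{\mathbf{+1}}<\tau_{\mathbf 0}).$$
Let $X^p$ be the chain on $\{-1,0,1\}$ whose only jumps are $-1\to0$, $-1\to1$ and $0\to1$, at rates $1-p$, $p$ and $1$.

### Previous results

The main theorem of Landim and Lemire [LL, Theorem 2.5] states that $\Psi(\sigma_{t\theta})$ converges to $X^0$ for (D) and fixed $L$. The mean transition time is also studied in [CNS]. The best extension I know is by Landim, Lemire and Mourragui [LLM]. They obtain the limit $X^0$ on growing tori with
$$L=o(e^{\beta\lambda_0}),\qquad \lambda_0=\min\{h,\ (n+1)h-2,\ \gamma/4\}.$$
They also ask for an extension of the infinite-volume results of Manzo and Olivieri [MO] to zero chemical potential.

For the Ising model, [BHS] computes the mean nucleation time in large volumes from last-exit biased initial laws, and [DS] finds the relaxation exponent in infinite volume.

### New results

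**Theorem 1.** Consider (D) or (N), and assume
$$\text{(A)}\quad L^2e^{-\beta(4-h)}\to0,\qquad\qquad \text{(B)}\quad \beta L^4e^{-\beta(\Gamma-\gamma)}\to0 .$$
Along any sequence on which $p_\beta\to p$, and from any start in $\mathcal M$, the finite-dimensional distributions of $\Psi(\sigma_{t\theta})$ converge to those of $X^p$. Moreover $\mathbb E_{\mathbf{-1}}\tau_{\mathbf{+1}}/\theta\to2-p$. For (N), $p=0$.

Condition (A) is necessary for this convergence. If $h<3/5$, then (A) implies (B), so the range is optimal.

**Theorem 2.** Consider (D).

1. If $L$ is fixed, then $p_\beta$ has a limit $p_L$. It equals $0$ if $L$ is even, and $0<p_L<1$ if $L$ is odd.
2. If $L\to\infty$ and $L\le e^{\beta\lambda}$ for some $\lambda<\gamma/3$, then $p_\beta\to0$.

Thus Propositions 2.1 and 2.4 and Theorem 2.5 of [LL] are false for large fixed odd $L$, and Theorems 1 and 2 give the corrected statements. The step that fails is the assertion in [LL, §4] that a band of zeros of width $L-2$ is followed by $\mathbf 0$. Part 2 strictly enlarges the range of [LLM] for every $h$.

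Beyond (A), thermal defects are always present, so phases must be identified macroscopically. Fix $\delta\in(0,1/2)$. Let $\Phi(\sigma)=a$ if at least $(1-\delta)L^2$ spins equal $a$, and $\Phi(\sigma)=\partial$ if there is no such $a$.

**Theorem 3.** Consider (N), started from $\mathbf{-1}$, and let $\kappa=(\Gamma-\gamma/2)/3$.

1. The finite-dimensional distributions of $\Phi(\sigma_{t\theta})$ converge to those of $X^0$ if and only if $L=o(e^{\beta\kappa})$.
2. On $\mathbb Z^2$, let $t_*=e^{\beta(\Gamma+\gamma)/3}$. Then $\mathbb P(\sigma_t(0)=-1)\to1$ if $t\le t_*e^{-\delta\beta}$, and $\mathbb P(\sigma_t(0)=+1)\to1$ if $t/t_*\to\infty$.

For small $h$, the admissible value of $\beta^{-1}\log L$ is at most $h$ in [LLM]. It is about $2/3$ in Theorem 2, about $2$ in Theorem 1, and about $4/(3h)$ in Theorem 3. For (D), I do not determine $p$ in the part of the range of Theorem 1 not covered by Theorem 2.

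The proofs use no result of [LL] or [LLM]. The analysis of rectangles follows [NS, BM], and the path method for eigenvalues goes back to [HS]. The growth mechanism is that of [DS], and the merging of boxes comes from [AL].

## 2. Tools

The constants $c,C>0$ do not depend on $\beta$ or $L$. "W.h.p." means with probability tending to one. Bounds $O(\cdot)$ on random times hold in probability. Put
$$\varepsilon=e^{-\beta\gamma},\qquad q=e^{-\beta h},\qquad \rho=e^{-\beta(4-h)}.$$
We have
$$(n-1)h<\gamma<nh,\qquad \Gamma=4-h+2\sum_{j=1}^n(2-jh)>4-h+2\gamma. \tag{1}$$
Fix $T=e^{\beta\nu}$ with $(n-1)h<\nu<\gamma$.

**Moves.** If a spin changes from $a$ to $a'$ and its neighbours sum to $s$, then
$$\Delta W=(a'-a)(4a+4a'-2s),\qquad \Delta H=\Delta W-h(a'-a).$$
So $\Delta W$ is even, and it is a multiple of $4$ for a direct jump. *Downhill* moves ($\Delta H<0$) have rate $1$. All others are *uphill* and have rate at most $q$.

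A move is *rare* if $\Delta W>0$. Its rate is at most $\varepsilon$, and at most $\varepsilon^2$ if $\Delta W\ge4$. Hence the total rate of rare moves is at most
$$C(W\varepsilon+L^2\varepsilon^2).\tag{2}$$

For $b\in\{-1,0\}$, identify a configuration with values in $\{b,b+1\}$ with its set $A$ of $(b+1)$-spins. Then $W$ is the perimeter $P(A)$. Adding a site is non-rare, and downhill, exactly when it has at least two neighbours in $A$. Removing a site is non-rare exactly when it has at most two. The third spin value can appear only through a move with $\Delta W\ge4$, or through a direct jump of a spin with four zero neighbours. Let $(\mathrm I_b)$ be the Ising dynamics that allows only $b\leftrightarrow b+1$.

**Marks.** Give each site and each allowed ordered pair $(a,a')$ a rate-one Poisson process of *marks* with uniform labels $U\in[0,1]$. At a mark, the move is performed if the spin is $a$ and $U$ is at most the rate. A mark is *rare* if $U\le\varepsilon$.

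In this coupling (N) and $(\mathrm I_b)$ are monotone in the initial and boundary conditions, and the order $(\mathrm I_{-1})\le(\mathrm N)\le(\mathrm I_0)$ is preserved. In every dynamics, a prescribed bounded sequence of moves occurs within unit time, with no other mark nearby, with probability at least $c$ times the product of its rates.

**Reversibility.** Let $w=e^{-\beta H}$. The *flux* of a move $\sigma\to\sigma'$ is $w(\sigma)$ times its rate, which equals $\min\{w(\sigma),w(\sigma')\}$. Start at $\xi\in V$, let $\tau$ be the exit time from $V$, and let $G(\sigma)$ be the mean time spent at $\sigma$ before $\tau$. Symmetry of the killed kernel gives
$$\mathbb P_\xi(\sigma_t=\sigma,\ t<\tau)\le \frac{w(\sigma)}{w(\xi)},\qquad G(\sigma)=G(\xi)\frac{w(\sigma)}{w(\xi)}\,\mathbb P_\sigma(\tau_\xi<\tau).\tag{3}$$
Therefore a set of moves of total flux $F$ is used by time $t\wedge\tau$ with probability at most $tF/w(\xi)$. The exit occurs through a given move from $\sigma$ with probability $G(\sigma)$ times its rate.

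## 3. Nucleation

This section applies to (D), (N) and $(\mathrm I_b)$. Fix $b\in\{-1,0\}$ and put $E=H-H(\mathbf b)$.

An *island* is a connected component of $\{x:\sigma_x\ne b\}$, together with its spins. Both $W$ and $E$ are additive over islands. An island is *small* if it fits in a $2n\times2n$ square and has $W\le4n+2$. Let $V_b$ be the set of configurations all of whose islands are small.

A *protuberance* is a site attached to a side of a rectangle or band. A *critical move* adds a protuberance to a configuration consisting only of an $n\times(n+1)$ rectangle of $(b+1)$-spins.

**Lemma 1.**

(a) Every small island has $E\ge4-h$. Every move out of $V_b$ has an endpoint with $E\ge\Gamma$.

(b) Under (A), $w(V_b\setminus\{\mathbf b\})=o(w(\mathbf b))$, and the non-critical moves out of $V_b$ have total flux $o(L^2e^{-\beta\Gamma}w(\mathbf b))$.

*Proof.* A planar set meeting $i$ rows and $j$ columns has perimeter at least $2(i+j)$ and area at most $ij$. The perimeters of the level sets $\{\sigma\ge a\}$, $a>b$, sum to at most $W$. Thus a planar configuration with $W=2m$ satisfies
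$$E\ge e(m):=2m-h\lfloor m^2/4\rfloor .$$
For $m=2n+1$, equality holds only for the $n\times(n+1)$ rectangle of $(b+1)$-spins. The increments $d_j=e(j+1)-e(j)=2-h\lceil j/2\rceil$, $0\le j\le2n$, are positive and nonincreasing. Also $e(2)=4-h$ and $e(2n+1)+\gamma=\Gamma$. This proves the first claim.

Consider a move out of $V_b$ at a site $x$. Let $\eta$ consist of the islands containing $x$ or a neighbour of $x$, let $\eta'$ be its image, and write $W(\eta)=2m$. Then $W(\eta')\ge4n+4$.

If $m\le2n+1$, the move is rare, so $\Delta H\ge\gamma\Delta W/2$ and
$$E(\eta')\ge e(m)+\gamma(2n+2-m)\ge\Gamma .$$
The last inequality holds because $e(m)-\gamma m=h(m-\lfloor m^2/4\rfloor)$ is minimal on $\{0,\dots,2n+1\}$ only at $2n+1$. Equality throughout means that $\eta\to\eta'$ is critical.

If $m\ge2n+2$, then $\eta$ has at least two islands. Their lower bounds $e(m_i)$ add up to a sum of $m$ increments in which $d_0=2$ occurs at least twice. Remove one copy of $d_0$. By monotonicity, the rest sum to at least $d_0+\dots+d_{2n}$. So $E(\eta)\ge e(2n+1)+2>\Gamma$.

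There are at most $CL^2$ choices of $(\eta,\eta')$. Summing over the remaining islands multiplies weights by at most $\exp(CL^2\rho)=1+o(1)$. This gives (b). ∎

A *block* is a rectangle with sides in $[n+1,L-2]$, or a band around the torus of width in $[2,L-2]$. If a block has width $L-2$, the strip of width two between its opposite sides is a *gap*.

**Lemma 2.** Work in a fixed box with spin $b$ outside, or on a torus with $L^2\varepsilon\to0$. Start from a rectangle or band $R$ of $(b+1)$-spins, away from the boundary of the box.

(a) Let $R$ be a block and
$$V_R=\{A\subset R:\ P(A)=P(R),\ |R\setminus A|\le n-1\}.$$
The process leaves $V_R$ at rate at least $\varepsilon$. W.h.p. it does so by adding an asymptotically uniform protuberance to $R$ itself. Leaving by adding a given protuberance to some $A\ne R$ is $O(q)$ times as likely as adding it to $R$.

(b) Suppose $R$ has bounded size and the protuberance is not in a gap. W.h.p., in time $O(1)$, either the protuberance disappears or its line is completed. The probability of completion tends to $1/2$ at the end of a side and to $2/3$ elsewhere.

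(c) A rectangle of bounded size with a side at most $n$ w.h.p. shrinks to $\mathbf b$ in time $o(T)$, without rare moves.

*Proof.* (a) For a band, $V_R=\{R\}$ and all moves from $R$ are rare. For a rectangle, the rows and columns of each $A\in V_R$ are intervals. The missing sites are therefore near the corners, and $|V_R|\le C$.

A subset missing at most $n$ sites meets every line of $R$, so its perimeter is at least $P(R)$. Hence $A$ has no isolated site or hole, and a non-rare exit must remove an $n$-th site at constant perimeter. Relative to $w(R)$, the exit fluxes are:

* $O(q^n)=o(\varepsilon)$ for non-rare moves;
* $\varepsilon$ for each of the $P(R)$ protuberances on $R$;
* $O(qP(R)\varepsilon+L^2\varepsilon^2)$ for all other rare moves.

Now apply (3).

(b) W.h.p. only downhill moves occur. Initially these are the removal of the protuberance and its one or two extensions. After one extension, only further extensions are downhill.

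(c) If the shorter side is $a\in[2,n]$, repeat (a) with $a-1$ in place of $n-1$. Removing the last site of a shortest side has flux $q^{a-1}$, which dominates $q^a$ and $\varepsilon$. So w.h.p. such a side is removed, in time $O(q^{1-a})$. A rectangle of width one disappears by downhill moves. ∎

By (a) and (b), each enlargement of a rectangular block increases its shorter side with probability at least $1/2-o(1)$. Consequently:

> $(*)$ Given $D$, in a large enough fixed box an $(n+1)$-square grows in time $O(1/\varepsilon)$ into a rectangle with both sides at least $D$, with probability arbitrarily close to one.

**Transfer to large tori.** Under (A), these statements about bounded rectangles also hold on the torus. Take a fixed box $Q$ containing the relevant rectangles with a margin. Run two independent processes: one in $Q$ with $b$ outside, and one outside $Q$, started from $\mathbf b$, with $Q$ frozen at $b$. Their superposition is the true process until one of them changes a spin adjacent to the other region.

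By (3) and Lemma 1, the outer process does this, or leaves $V_b$, before time $\beta/\varepsilon$ with probability at most
$$C\beta\varepsilon^{-1}(\rho+L^2e^{-\beta\Gamma})\to0 .$$
By (3), it also equals $\mathbf b$ w.h.p. at any time up to $\beta/\varepsilon$ determined by the inner process. This proves the transfer.

**Proposition 3.** Assume (A) and start from $\mathbf b$. Call the first exit from $V_b$ an *attempt*. W.h.p. it is a critical move, and it is followed in time $o(T)$ either by a return to $\mathbf b$ or by an $(n+1)$-square (*success*). The success probability tends to $1/3$. Restarting after each failure, the time $S$ of the successful attempt satisfies $S/\theta\Rightarrow\mathrm{Exp}(1)$.

*Proof.* By Lemma 2(c), $\mathbb P_\sigma(\tau_{\mathbf b}<\tau)\to1$ when $\sigma$ is an $n\times(n+1)$ rectangle. By (3) and Lemma 1, the exit is therefore asymptotically uniform over the $2L^2(4n+2)$ critical moves. The time spent at $\mathbf b$ is exponential with rate
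$$1/G(\mathbf b)\sim 2L^2(4n+2)e^{-\beta\Gamma}=3/\theta ,$$
and the mean time spent elsewhere in $V_b$ is $o(\theta)$.

Completing a line on a short side gives an $n\times(n+2)$ rectangle, which shrinks. The success probability thus tends to
$$\frac{2\,[\,2\cdot\frac12+(n-1)\frac23\,]}{4n+2}=\frac13 .\qquad∎$$

## 4. Proof of Theorem 1

We do not follow the growing droplet. Instead we bound the time needed to reach $\mathcal M$ from an arbitrary configuration. A *contact* is a pair of adjacent spins $-1,+1$.

**Lemma 4.** From every $\sigma\notin\mathcal M$ there is a path of at most $C$ moves of (N), all in one box of side $C$, along which $H\le H(\sigma)+\gamma$. Its endpoint $\varphi(\sigma)$ satisfies $H(\varphi(\sigma))\le H(\sigma)-(4-h)$.

*Proof.* We first show that, within bounded distance of any edge with unequal spins, the energy can be lowered by at least $c$ with barrier at most $\gamma$.

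If there is a contact within distance $4n+10$, raising its minus spin to $0$ is downhill. Suppose there is none. If a minus spin lies within distance $n+3$, pass to an edge with spins $-1,0$ in that neighbourhood. Otherwise keep the original edge. We can now choose coordinates with $\sigma(0,0)=a+1$ and $\sigma(0,1)=a$, and with no spin below $a$ within distance $n+2$.

Let $I\ni0$ be the maximal interval of columns $i$ with $\sigma(i,0)=a+1$ and $\sigma(i,1)=a$.

* If $|I|\ge n+1$, raise $n+1$ consecutive sites of $I\times\{1\}$, including $(0,1)$, in order. The barrier is at most $\gamma$ and the gain at least $(n+1)h-2$.
* If $|I|\le n$ and $\sigma(j,1)>a$ at a column $j$ adjacent to $I$, raising the adjacent site of $I\times\{1\}$ is downhill.
* Otherwise $\sigma(j,1)=\sigma(j,0)=a$ at both adjacent columns. If $I\times\{-1\}$ contains no spin $a+2$, lower the sites of $I\times\{0\}$ in order. If it contains one, lower in order the maximal horizontal run of $(a+2)$-spins through it. That run lies in $I\times\{-1\}$ because there is no contact. In both cases each move has $\Delta W\le0$ and the last has $\Delta W\le-2$. The barrier is at most $(n-1)h$ and the gain at least $2-nh$.

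Let $Q$ be the smallest box containing the modified sites and their neighbours. Repeat the step, updating $Q$, while the total gain is below $4-h$ and $Q$ contains an edge with unequal spins. This stops after boundedly many steps.

Suppose it stops with gain below $4-h$. The final configuration then equals some constant $b$ on $Q$. Setting all spins outside $Q$ equal to $b$ does not change the energy differences. The reversed path leads from $\mathbf b$ to a nonconstant configuration with $E<4-h$, and it stays below $4-h+\gamma<\Gamma$. This contradicts Lemma 1(a) if $b\le0$, and it contradicts $E\ge W\ge4$ if $b=1$. ∎

**Lemma 5.** Under (A), $\ \sup_\sigma\mathbb P_\sigma(\tau_{\mathcal M}>t)\le e^{C\beta L^2-c\varepsilon t}$. Also, the Gibbs measure of $\mathbf{+1}$ tends to one.

*Proof.* Let $f$ vanish on $\mathcal M$, and let $\mathcal D$ be the Dirichlet form for the weights $w$. Each move on the path from $\sigma$ has flux at least $\varepsilon w(\sigma)$. A given move lies on at most $C$ paths, since $\sigma$ is determined away from the moving site. A given configuration has at most $CL^2$ preimages under $\varphi$. Summing over $\sigma\notin\mathcal M$,
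$$\sum wf^2\le2\sum w\,(f-f\circ\varphi)^2+2\sum w\,(f\circ\varphi)^2\le C\varepsilon^{-1}\mathcal D(f)+CL^2\rho\sum wf^2 .$$
By (A), the principal eigenvalue of the chain killed on $\mathcal M$ is at least $c\varepsilon$. Every configuration has Gibbs probability at least $e^{-C\beta L^2}$, which gives the first claim.

The preimage count also shows that $\mathcal M^c$ has Gibbs measure at most $CL^2\rho$. Within $\mathcal M$, the weight of $\mathbf{+1}$ dominates. ∎

*Proof of Theorem 1.* By Lemma 5 and (B), $\mathcal M$ is reached w.h.p. from anywhere within time $t_1=C\beta L^2/\varepsilon=o(\theta)$. By (3), for $b\in\{-1,0\}$,
$$\mathbb P_\xi(\tau_{\{\mathbf{-1},\mathbf b\}}\le t_1)\le Ct_1L^2e^{\beta(H(\xi)-H(\mathbf b))}.\tag{4}$$

After a successful attempt from $\mathbf b$, the square grows w.h.p. in time $O(1/\varepsilon)$ until its longer side equals a large constant $D_0<L_0$. Then $E\le2(n+1)-((n+1)h-2)D_0$, so (4) tends to zero. Hence, within time $o(\theta)$, the process reaches a constant configuration higher than $\mathbf b$ before any other point of $\mathcal M$.

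By the strong Markov property, the time spent at $\mathbf{-1}$ before $\tau_{\{\mathbf 0,\mathbf{+1}\}}$ is independent of the point hit. Proposition 3 now shows that the rescaled transition times and their destinations converge to those of $X^p$.

Fix $t>0$. The number of attempts is tight, and their rescaled times have atomless limits. So w.h.p. $t\theta$ does not fall in one of the intervals of length $o(\theta)$ that follow the attempts. It then falls either in a sojourn in $V_b$ begun at $\mathbf b$, or after $\tau_{\mathbf{+1}}$. By (3) and Lemmas 1(b) and 5, the process is w.h.p. at the corresponding constant configuration. This proves the convergence.

We have also shown that $\sup_\sigma\mathbb P_\sigma(\tau_{\mathbf{+1}}>C\theta)\le1/2$. This gives uniform integrability, and so the limit of the mean.

For (N), the process started from a square of zeros lies below the one started from $\mathbf 0$. The latter w.h.p. does not reach $\mathbf{+1}$ in time $o(\theta)$, so $p=0$.

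For necessity, put $r=L^2\rho$, and note that $r\theta\to\infty$ by (1). The forward equation gives
$$\tfrac{d}{dt}\mathbb P(\sigma_t=\mathbf{-1})\le-r\,\mathbb P(\sigma_t=\mathbf{-1})+\mathbb P(\sigma_t\notin\mathcal M).$$
Therefore
$$\int_0^1\mathbb P(\sigma_{s\theta}=\mathbf{-1})\,ds\le\frac1{r\theta}+\frac1r\int_0^1\mathbb P(\sigma_{s\theta}\notin\mathcal M)\,ds .$$
If $r\ge c$ along a subsequence, this contradicts convergence to $X^p$ from $-1$.

Finally, if $h<3/5$ then $n\ge3$, and (1) gives $\Gamma-\gamma\ge14-12h>8-2h$. So (A) implies (B). ∎

## 5. Acquired squares

From now on, lengths and times are at most $e^{2\beta\Gamma}$ unless stated otherwise. Fix an odd integer $D$ with $hD>20\Gamma+10$. For each $D\times D$ square $Q$, let $\xi^Q$ be the process $(\mathrm I_{-1})$ in $Q$, with $-1$ outside, started from the full square and driven by the common marks.

If $A\subset Q$ misses $N$ sites, at most $2N/D$ of its lines are empty. Hence
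$$H(A)-H(Q)\ge hN/2,\tag{5}$$
with an extra $2$ if some row of $A$ has two intervals. By (3), outside an event of probability $O(e^{-4\beta\Gamma})$, every $\xi^Q$ always misses fewer than $D$ sites. We stop all arguments if this fails. A set missing fewer than $D$ sites contains a full row and a full column, so it can be completed to $Q$ by downhill additions.

Missing the centre of $Q$ costs at least $2$, since the central row then has two intervals or misses half its sites. So (3) gives
$$\mathbb P(\xi^Q\text{ misses its centre during a given interval of length }t)\le C(1+t)e^{-2\beta}.\tag{6}$$

For (N) or $(\mathrm I_{-1})$, call $Q$ *acquired* from the first time that $\sigma\ge0$ on $Q$. From then on $\sigma\ge\xi^Q$. By first refilling the acquired squares, we get the following bounds for the next unit of time, conditionally on the past. Here $e,e'$ are orthogonal unit vectors.

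* **(R1)** If $Q$ is acquired, then $Q+e$ becomes acquired with probability at least $c\varepsilon$, through marks near $Q$ only. The probability is at least $c$ if its new line already contains a spin $\ge0$.
* **(R2)** If $Q+e$ and $Q+e'$ are acquired, then $Q+e+e'$ becomes acquired with probability at least $c$. Indeed, only its corner site is new.

## 6. Proof of Theorem 2

Here $b=-1$, the dynamics is (D), and $\beta^3L^3\varepsilon\to0$. In particular (A) and (B) hold.

### 6.1 Closing a gap

View a gap as $m$ rows of two sites, between two *walls* of zeros. It is *open*, with two mouths, if the block $R$ is a rectangle. It is a *ring* if $R$ is a band. A *gap attempt* starts from $R$ with one zero added in the gap.

In the absence of contacts, non-rare moves obey these rules.

* A move $0\to\pm1$ needs two neighbours of that sign.
* A move $\pm1\to0$ needs at most two nonzero neighbours.
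* A direct jump needs four zero neighbours.
* A contact can be created only at a zero site with four nonzero neighbours.

So no contact arises in the gap while the walls are intact. Two consecutive all-zero rows form a *seal*, which only a rare move can break.

Consider the following property.

> **(P)** The rows containing a zero form an interval $J$. All other rows are entirely minus. No two nonzero sites in rows of $J$ are diagonal neighbours.

Non-rare moves preserve (P) while the walls near $J$ are intact, until $J$ becomes the whole ring. There are three cases to check, up to symmetry.

1. The zero at $(1,j)$ becomes nonzero while $(2,j)$ is nonzero. Some vertical neighbour, say $(1,j+1)$, is nonzero. It is diagonal to $(2,j)$, so $j+1\notin J$. Since there is no contact, row $j$ becomes entirely minus, and $J$ retreats at an end.
2. The zero at $(1,j)$ becomes nonzero while $(2,j)$ is zero. Both $(1,j\pm1)$ are nonzero, so any new diagonal pair involves a row outside $J$.
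3. A site of an all-minus row becomes zero. It must have a zero vertical neighbour. So $J$ advances at an end, and no diagonal pair is created in $J$.

Each end of $J$ that can advance does so at a rate in $[1,2]$. By case 1, it retreats at rate at most $q$, unless the gap contains just one zero.

**Lemma 6.** Suppose the gap is open, or it is a ring and $L\to\infty$. W.h.p., before any rare move, a gap attempt either returns to $R$ or fills the gap with zeros. The second outcome has probability at least $c$.

*Proof.* Suppress rare moves for now. Compare the ends of $J$ with biased random walks. W.h.p. either the added zero disappears at the first move, or $J$ covers the gap in time $O(L)$. The latter has probability at least $c$. For an open gap this requires the walls to be intact near $J$, which we check next.

*Open gap.* The only moves outside the gap erode or refill the corners of $R$. Until $J$ comes within distance $\beta$ of a mouth, the eroded parts at that mouth evolve reversibly with weight $q^{\text{size}}$. By (3), w.h.p. they have fewer than $D$ sites.

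During the next $\beta^2$ units of time, w.h.p. no uphill move occurs within distance $2\beta$ of the mouth. The corners refill in time $O(1)$, whereas $J$ needs time of order $\beta$ to reach them. If $J$ starts within distance $\beta$, the corners are full from the start. In both cases $J$ reaches the mouth between intact walls.

By (P), the nonzero sites of the last two rows then lie in one column. A nonzero site in the last row is minus, because there is no contact. These rows can therefore be cleared by downhill moves, and the mouth is sealed in time $O(1)$.

Once both mouths are sealed, the highest nonzero site of the gap has at most one nonzero neighbour. So $W$ decreases at rate at least one until the gap is cleared. The total time is $O(L)$, and by (2) w.h.p. no rare move would have occurred.

*Ring.* Let $j=\min\{\lfloor\beta\rfloor,\lfloor L/2\rfloor\}\to\infty$, and wait until $j$ all-minus rows remain. W.h.p. neither end of $J$ retreats before they meet, and meeting takes time at least $j/8$. In each unit of time, each end clears its next two rows with probability at least $c$. So w.h.p. both ends leave a seal among these $j$ rows.

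The seals split the ring into two arcs. On the arc already covered by $J$, property (P) persists, and the arc is cleared in time $O(L)$ as above. The other arc has at most $\beta$ rows. Its highest nonzero row can be cleared with at most one uphill move, of rate $q$, and it is never refilled. So this arc is cleared in time $O(\beta/q)$.

By (2), the accumulated rate of rare moves is
$$O(L^2\varepsilon+\beta^2\varepsilon/q+\beta L^2\varepsilon^2/q),$$
which tends to zero because $h<1$. ∎

### 6.2 Growing tori

Let $L\to\infty$. By Proposition 3 and $(*)$, we may start from a block $R$ with both sides at least $D$.

A *cycle* starts at such a block, with all the $\xi^Q$ restarted, and first waits for the exit from $V_R$. The exit move has $\Delta W\ge4$ with probability $O(L^2\varepsilon)$. If it adds a site in a gap, then by Lemma 2(a) it w.h.p. starts a gap attempt. By Lemma 6, the total number of these is tight.

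Otherwise $A\subset R'$ and $P(A)\le P(R)+2$, where the block $R'$ is $R$ or $R$ with one more line. Both properties persist until the next rare move.

As long as no plus spin has appeared, the process is $(\mathrm I_{-1})$ and all squares in $R$ are acquired. Hence $A$ meets every line of $R$. An isolated hole would then force $P(A)\ge P(R)+4$. So no plus spin appears before the next rare move.

We claim that, unless a rare move occurs first, $A$ equals $R$ or $R'$ within time $3L\beta^2$, outside an event of probability $CLe^{-c\beta^2}$. This ends the cycle.

By (R1), within time $\beta^2$ either $A\subset R$ again or a square of $R'$ meeting the new line is acquired. In the second case, (R2) gives all squares of $R'$ within a further time $L\beta^2$. So we reach a block $R''\in\{R,R'\}$ that contains $A$ and all of whose squares are acquired.

Now every run of missing sites in a line of $R''$ is shorter than $D$. Since $P(A)\le P(R'')+2$, at most one such run lies in the interior of its line. Every missing site belongs to that run or to one of the four corner squares. Thus boundedly many sites are missing, and boundedly many non-rare moves are available. In each unit of time, $A$ becomes $R''$ with probability at least $c$. This proves the claim.

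By (2), a cycle without a gap attempt fails with probability $O(\beta^2L^2\varepsilon)$. By Lemma 2(a) and (R1), it enlarges the block with probability at least $c$. At most $2L$ enlargements are possible, so w.h.p. there are at most $\beta L$ cycles. Their total failure probability is $O(\beta^3L^3\varepsilon)\to0$.

Hence w.h.p. the rectangle becomes a band, the band reaches width $L-2$, and the ring closes to give $\mathbf 0$. This proves part 2.

### 6.3 Fixed tori

For fixed $L$, $p_\beta$ is a ratio of finite sums of exponentials in $\beta$, so it has a limit. By Proposition 3 and Lemmas 2 and 6, the process w.h.p. reaches a band of width $L-2$ and starts a gap attempt in the ring. At that moment $W=2L+2$. Until a rare move occurs, all nonzero spins stay in the ring and there is no contact.

We claim that w.h.p. the ring becomes constant before a rare move. Consider a nonconstant state of the ring with no downhill move. It has no minus spin, since each would need three minus neighbours and they would fill the ring. If it has an all-zero row, clearing a nonzero row adjacent to such a row decreases $W$. If it has none, its plus spins form one full column, and removing two consecutive ones decreases $W$. In both cases only one move of rate $q$ is needed. So the ring becomes constant in time $O(1/q)=o(1/\varepsilon)$, proving the claim.

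If the ring is all minus, another attempt follows. If it is all zero, the process is at $\mathbf 0$. If it is all plus, it is a block for $b=0$, and by Lemma 2 it w.h.p. widens to width $n+1$. Its energy relative to $\mathbf 0$ is then $-((n+1)h-2)L$. Since $L\ge L_0$, (4) and Lemma 5 show that w.h.p. $\mathbf{+1}$ is hit before $\mathbf 0$.

The all-zero outcome has probability at least $c$, since the rows can be cleared in order by downhill moves. So $p_L<1$. It remains to decide whether the all-plus outcome can occur.

**Even $L$.** The plus ring has $W=2L$. The last move into it would change a zero with three plus neighbours, so it has $\Delta W=-2$. All earlier moves of the attempt must therefore have $\Delta W=0$.

Without contacts, $W=P_++P_-$, where $P_\pm$ are the perimeters of the plus and minus sets. A move with $\Delta W=0$ preserves $P_+$, unless it is a direct jump, which changes $P_+$ by $\pm4$. So $P_+\equiv0\pmod4$ up to the last move. Just before that move $P_+=2L+2$, which forces $L$ to be odd. Hence $p_L=0$ for even $L$.

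**Odd $L=2j+1$.** Number the rows so that the initial zero is in row $0$. Put
$$Y=\{(1,1),(2,2),(2,4),\dots,(2,2j)\}.$$
List the other sites of rows $1,\dots,2j$ as
$$(2,3),(2,5),\dots,(2,2j-1),\quad(2,1),\quad(1,2),(1,3),\dots,(1,2j).$$
No two sites of $Y$ are adjacent. Each listed site has exactly two neighbours among $Y$ and its predecessors. Now perform these moves:

1. Change the other site of row $0$ to zero.
2. Change the listed sites to zero in reverse order. Each move has $\Delta H=-h$.
3. Change each isolated minus spin of $Y$ directly to plus. Each move has $\Delta H=-2h$.
4. Change the listed sites to plus in order, and then the two sites of row $0$.

Every move is downhill, so this path has probability bounded below uniformly in $\beta$. It ends at the plus ring. Hence $p_L>0$. ∎

## 7. Proof of Theorem 3

Theorem 1 covers bounded $L$. Passing to subsequences, we assume $L\to\infty$.

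### 7.1 Clusters and seeds

Consider either (N) with $b=-1$ or $(\mathrm I_0)$ with $b=0$, using only the marks of that dynamics. Give each rare mark $(x,t)$ the space-time box $(x+[-2,2]^2)\times[t,t+T]$. Repeatedly replace two intersecting boxes by their bounding box. Call the final disjoint boxes *clusters*. A box built from $j$ marks has sides at most $5j$ and duration at most $jT$.

Fix $k\ge2$ with $(T\varepsilon)^k\le e^{-7\beta\Gamma}$. W.h.p. no region of size $C\times C\times CT$ contains more than $k$ rare marks. The first merger exceeding $k$ marks would involve at most $2k$ of them. So w.h.p. every cluster has at most $k$ marks, and a given space-time point lies in a cluster with probability $o(1)$.

The *local process* of a cluster runs inside it, starts from $\mathbf b$, and has $b$ outside. It never changes the outermost layer of sites. For (N), it stays below the configuration equal to $-1$ on that layer, $0$ on the next layer, and $+1$ further inside. Indeed, non-rare moves cannot exceed this configuration, and all rare marks lie in its plus region. For $(\mathrm I_0)$, a site of the outer layer has at most one plus neighbour.

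Consequently, the process started from $\mathbf b$ is the superposition of the local processes, and equals $b$ outside the clusters. This holds until the end of the first cluster whose local process does not end in $\mathbf b$.

A *seed* is a space-time box that would be a cluster of at most $k$ marks if there were no rare marks outside it, and whose local process does not end in $\mathbf b$. This depends only on the marks inside the box. We say *$0$-seed* for (N) and *$+$-seed* for $(\mathrm I_0)$.

**Lemma 7.** Each kind of seed has intensity $\iota\sim Ke^{-\beta\Gamma}$ per site and unit time. Those that do not end in an $(n+1)$-square have intensity $o(\iota)$. If $T=o(\theta)$, the end times of seeds divided by $\theta$ converge to a rate-one Poisson process, and w.h.p. all seeds in $[0,C\theta]$ are clusters.

*Proof.* The intensity does not depend on $L$ once $L$ is large, and $\iota T\le C\varepsilon T\to0$. Given a seed, the marks outside it are still Poisson. So with probability $1-O(T\varepsilon)$ it is *isolated*: there is no other rare mark within distance $C$ and time $CT$. Isolated seeds are clusters, and distinct ones are disjoint.

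Disjoint boxes carry independent marks. On the time scale $1/(\iota L^2)$, the factorial moments of the counts of isolated seeds therefore converge to Poisson moments, since nearby placements form a fraction $O(\iota T)$ of all placements. The same holds jointly for seeds that do and do not end in a square.

It remains to identify the intensities, which we do on a large fixed torus. Let $S$ be as in Proposition 3. W.h.p. there is no rare mark in $(S,S+T]$, and at time $S+T$ the configuration is an $(n+1)$-square. So a seed ends in a square at time $S+T$, unless a seed ended earlier.

An earlier first seed would w.h.p. be isolated. Its last $T$ units of time would precede $S$, contain no rare mark on the torus, and contain no visit to $\mathbf b$. We show that w.h.p. there is no such interval.

Failed attempts return to $\mathbf b$ in time $o(T)$. In $V_b$, any island has a bounding box with a side at most $n$. Take its sites of highest spin, and lower in order those in an extreme line parallel to that side. These are at most $n$ non-rare moves, the last decreases $W$, and the product of their rates is at least $q^{n-1}$. So the process stays in $V_b\setminus\{\mathbf b\}$ for a given interval of length $T/2$ without rare marks with probability at most $C\exp(-cTq^{n-1})$. A union bound up to time $\beta\theta$ excludes all such intervals.

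Thus w.h.p. the first seed ends at $S+T$, in a square. Comparing the Poisson limit with $S/\theta\Rightarrow\mathrm{Exp}(1)$ gives both intensities. ∎

### 7.2 Spreading

**Lemma 8.** Once one square is acquired, w.h.p. all squares are acquired within time $u=C(\beta^2/\varepsilon+L\varepsilon^{-1/2})$.

*Proof.* Index squares by their positions. Suppose a rectangle of indices is acquired and has a side of length $a\le\ell:=\min\{L,\lceil\varepsilon^{-1/2}\rceil\}$. Apply (R1) at $ca$ disjoint places along that side, and then (R2) $a-1$ times. This adds a line of indices in mean time at most $C(1/(a\varepsilon)+a)$.

Growing to size $\ell\times\ell$ thus takes mean time at most $C\beta/\varepsilon$. If $\ell<L$, slide this block to a prescribed index in at most $2L$ steps, each of mean time at most $C\varepsilon^{-1/2}$.

The total time is dominated by a sum of independent geometric variables, each of mean at most $C/\varepsilon$. The exponential Markov inequality with parameter $c\varepsilon$ bounds the probability of exceeding $u$ by $e^{-c\beta^2}$. Sum over the $L^2$ indices. ∎

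We need the same statement for the plus phase. Let $Q^\circ$ be $Q$ without its outer layer. Replace $\xi^Q$ by (N) in $Q$, with $-1$ outside, started from $+1$ on $Q^\circ$ and $0$ on the outer layer.

Write $A=\{\sigma\ge0\}$, $B=\{\sigma=1\}$ and $F(A)=P(A)-h|A|$. Then
$$H-H(\mathbf{-1})=F(A)+F(B)+2\,\#\text{contacts}\ \ge\ F(A)+F(B\cap Q^\circ)+\gamma|B\setminus Q^\circ| .$$
By (5), the starting configuration is the unique minimiser. As in Section 5, w.h.p. $B$ always misses fewer than $D-2$ sites of $Q^\circ$.

Call $Q$ *$+$-acquired* once $\sigma$ dominates this starting configuration. If all squares are already acquired, then (R1) and (R2) hold for $+$-acquisition: one first restores $\sigma\ge0$ on the squares involved. So Lemma 8 holds for $+$-acquisition too.

### 7.3 Sufficiency

Let $L=o(e^{\beta\kappa})$. Then $L\varepsilon^{-1/2}/\theta=KL^3e^{-3\beta\kappa}\to0$, and $\theta\ge t_*\gg\beta^2/\varepsilon$. So $u=o(\theta)$.

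Let $S_1$ be the first end time of a $0$-seed. It is a stopping time. Let $S_2$ be the first end time of a $+$-seed that starts after $S_1$. By Lemma 7, $(S_1,S_2-S_1)/\theta$ converges to a pair of independent $\mathrm{Exp}(1)$ variables.

**Lower bounds.** W.h.p. $\sigma_{S_1}\ge0$ on an $(n+1)$-square. Start the $\xi^Q$ at $S_1$. By monotonicity, $(*)$ and Lemma 8, all squares are acquired by time $S_1+o(\theta)$. This is w.h.p. before the $+$-seed starts.

That seed and its subsequent growth under $(\mathrm I_0)$ depend only on the marks for $0\leftrightarrow1$, which are independent of the $\xi^Q$. By (6), w.h.p. $\sigma\ge0$ on any fixed neighbourhood of the seed for a time $2\beta/\varepsilon$ from its start. On that event $\sigma$ dominates $(\mathrm I_0)$ there, with zero boundary condition. By $(*)$ and Lemma 8, all squares are $+$-acquired by time $S_2+o(\theta)$.

Fix $t>0$ and a site $x$, and apply (3) to the comparison processes in the square centred at $x$. Up to events of vanishing probability, $\sigma_{t\theta}(x)\ge0$ if $t\theta>S_1$, and $\sigma_{t\theta}(x)=1$ if $t\theta>S_2$.

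**Upper bounds.** Before $S_1$, all spins outside clusters are $-1$.

Run $(\mathrm I_0)$ locally in each cluster of (N) that ends after $S_1$. Let $\eta$ be the superposition, equal to $0$ elsewhere. The first $0$-seed w.h.p. ends with no plus spin, so monotonicity gives $\sigma_{S_1}\le\eta_{S_1}$. This inequality persists until one of these local processes ends away from $\mathbf 0$.

Such a cluster contains a $+$-seed, which is disjoint from the first $0$-seed. If the cluster ends before $S_2$, that $+$-seed starts in $[S_1-kT,S_1]$. By independence, the expected number of disjoint pairs of a $0$-seed and a $+$-seed in $[0,C\theta]$ that lie within time $2kT$ of each other is $O(T/\theta)$. So w.h.p. $\sigma\le0$ outside clusters throughout $[S_1,S_2)$.

Hence $\sigma_{t\theta}(x)$ is w.h.p. $-1$, $0$ or $+1$ according as $t\theta$ lies before $S_1$, between $S_1$ and $S_2$, or after $S_2$. Averaging over $x$ and applying Markov's inequality proves convergence to $X^0$.

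**The plus phase on $\mathbb Z^2$.** The lower bounds used only monotonicity and local marks. They apply equally inside a square of side $\ell$ around the origin, since seeds near its boundary are negligible. If $t/t_*\to\infty$, choose $\ell\to\infty$ with $\ell=o(e^{\beta\kappa})$ and $e^{\beta\Gamma}/\ell^2=o(t)$. This is possible because $e^{\beta(\Gamma-2\kappa)}=t_*$. The law started from $\mathbf{-1}$ increases with time, so $\mathbb P(\sigma_t(0)=1)\to1$.

### 7.4 A speed bound

We use the standard path-counting estimate. W.h.p. every time-ordered chain of marks at equal or adjacent sites, of duration $\Delta$, has at most $C(\Delta+\beta)$ marks. The same count shows that, in any volume, $\sigma_t(0)$ w.h.p. depends only on marks within distance $C(t+\beta)$.

**Lemma 9.** For a suitable $C_0$, let $d=C_0(t\varepsilon^{1/2}+\beta^2)$. The following holds w.h.p. Take any family of disjoint rectangles such that each cluster that is a $0$-seed, and starts before $t$, has its $d$-neighbourhood inside one of them. Then up to time $t$, all spins outside these rectangles and outside clusters are $-1$.

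*Proof.* Let $\zeta$ be the superposition of all local processes, equal to $-1$ outside clusters. It follows the dynamics, except that it is reset at the ends of seeds. So $\zeta\le\sigma$, and disagreements originate in seeds.

Suppose a disagreement reaches the outer layer of a rectangle. Consider the first time this happens, say on the top side. Trace backwards as follows. At a disagreeing site $z$, go to the last change of the pair $(\sigma(z),\zeta(z))$. If it is a reset, stop. Otherwise it occurs at a mark, and some site $z'$ equal or adjacent to $z$ disagreed just before. Continue from $z'$. The chain stays in the rectangle and ends in a seed at least $d$ rows lower.

Let $v$ be the vertical coordinate plus the spin of $\sigma$. Each backward step lowers $v$ by at most $3$. Call the mark *special* if it is rare, or if just before it $\zeta\ne-1$ at $z$ or at a neighbour. At any other mark we can choose $z'$ without lowering $v$:

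* If $\sigma(z)$ decreased, take $z'=z$.
* A non-rare move $-1\to0$ needs a plus neighbour, or two non-minus neighbours, one of which is not below $z$.
* A non-rare move $0\to1$ needs two plus neighbours, one of which is not below $z$.

So the chain contains special marks within distance $4$ of each of $N=\lfloor d/20k\rfloor-2$ heights, spaced $20k$ apart, and their times are monotone.

Divide the horizontal and time axes into intervals of length $\ell=\lceil a\varepsilon^{-1/2}\rceil$, with $a$ small. A special mark is either rare or lies within distance $5k+1$ and time $kT$ of a mark with $U\le\rho$. For a given cell at a given height, the existence of such a rare or nearby mark has probability at most
$$C\big(\ell^2\varepsilon+\ell(\ell+T)\rho\big)\le Ca^2 .$$
These events are independent at different heights.

Put $m=\lceil t/\ell\rceil$. There are at most $e^{C\beta}$ choices for the first cell and height. The time increments $\Delta_j$, measured in cells, have at most $2^{N+m}$ choices. By the path-counting estimate, the horizontal increments have at most $\prod_jC(\Delta_j+1)\le C^Ne^m$ choices. The total probability is therefore at most
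$$e^{C\beta}(2e)^m(Ca^2)^N .$$
Choose $a$ with $Ca^2\le e^{-2}$, and then $C_0$ with $N\ge m+\beta^2$. The bound tends to zero. ∎

**The minus phase on $\mathbb Z^2$.** By monotonicity in time, we may take $t=t_*e^{-\delta\beta}$ with $\delta$ small. By locality, we may work on a torus of side $\lceil\beta t\rceil$. The expected number of seeds up to time $t$ in a square of side $Cd$ is at most
$$Cd^2te^{-\beta\Gamma}\le Ce^{-3\delta\beta}.$$
Disjoint seeds are independent. So there is a constant $k'$, independent of $C$, such that w.h.p. no such square contains $k'$ disjoint seeds.

Merge the $d$-neighbourhoods of the clusters that are seeds into disjoint rectangles. As in §7.1, these have sides $O(d)$, so w.h.p. none contains the origin. Lemma 9 gives $\sigma_t(0)=-1$ w.h.p. This completes part 2.

**Necessity in part 1.** Suppose $L\ge ce^{\beta\kappa}$ along a subsequence. Then $\theta\varepsilon^{1/2}\le CL$.

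First assume $\theta\ge1/\varepsilon$. By Lemma 7, at most one seed starts in $[0,s\theta]$ with probability $(1+s)e^{-s}+o(1)$. On this event, Lemma 9 confines the non-minus spins to clusters and to a square of side $CsL+o(L)$. For small fixed $s>0$,
$$\liminf\mathbb P\big(\Phi(\sigma_{s\theta})=-1\big)\ge(1+s)e^{-s}>e^{-s}.$$
This excludes convergence to $X^0$.

If instead $\theta<1/\varepsilon$, then $L\gg\beta/\varepsilon$, because $\Gamma>3\gamma$ by (1). By locality and part 2, $\sigma_\theta(0)=-1$ w.h.p. Hence $\Phi(\sigma_\theta)=-1$ w.h.p., which again excludes convergence. ∎
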